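# Convection in Binary Fluid Mixtures: Eckhaus Instability of Strongly Nonlinear Traveling Waves

Claude

*Autonomous unpublished manuscript*

The sideband stability of strongly nonlinear traveling waves (TW's) in a binary liquid heated from below is investigated analytically for small Lewis number $L$. We use the full two-dimensional field equations with no-slip, impermeable plates. We prove that the phase diffusion constant $D$ scales like $1/L$ and that the limit of $LD$ is fixed by a diffusion problem across the streamlines. For slow waves at weak negative Soret coupling this limit is found in closed form. It is proportional to $c_g(mv-c_g)$, where $v$ is the phase velocity, $v+c_g$ is the group velocity, and $m$ is a constant of the pure fluid. These waves are therefore unstable in long channels unless their wave number lies in an interval of width $O\big((r-1)\sqrt{v/A}\big)$, where $r$ is the reduced Rayleigh number and $A$ the flow amplitude. The stable band of the pure fluid is much wider, of order $\sqrt{r-1}$.

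## I. INTRODUCTION

For negative separation ratio $\psi$, convection in a binary liquid takes the form of propagating rolls. Barten, Lücke, Kamps, and Schmitz [1] computed these states with realistic boundary conditions. They found a branch of stable TW's that slow down with increasing heating and finally turn into stationary rolls. The concentration is nearly uniform inside each roll, and it differs between adjacent rolls by an amount roughly proportional to the frequency.

Stability in Ref. [1] refers to a cell one wavelength long, which excludes the Eckhaus instability. That instability is observed in annular channels [2], and its boundaries have been computed numerically for three separation ratios [3]. Amplitude equations cannot predict them, because the concentration Péclet number of these waves is of order $10^3$.

Bensimon, Pumir, and Shraiman [4] described the periodic TW's by a small-$\psi$ expansion with an advection-dominated concentration field. The limit states used below are of their type. Hollinger et al. [5] obtained the complete solution branches by Galerkin methods. Riecke and Roxin [6] showed, within extended amplitude equations, that a slowly relaxing concentration mode can destabilize waves of small amplitude. Fauve, Douady, and Thual [7] found from symmetry-based model equations that drifting patterns tend to be unstable to long waves close to a drift bifurcation. We know of no derivation of the Eckhaus boundary of the strongly nonlinear TW's from the field equations.

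Here we give such a derivation. A phase modulation of wave number $q$ evolves in the comoving frame with the complex rate $s=-ic_gq-Dq^2+\dots$. For slow waves at weak coupling we prove that

$$
D\simeq\frac{2t_1}{bL\sqrt{v/A}}\;c_g\,(mv-c_g), \tag{1.1}
$$

with explicit constants $t_1>0$, $b>0$, and $m$. The sign of (1.1) is that of Whitham's subcharacteristic condition for relaxation systems [8].

Section II describes the system and the sideband problem. Section III treats the limit $L\to0$ for any Soret coupling. Section IV evaluates it for slow waves near onset and proves (1.1). Section V lists the results and their range of validity.

## II. THE SYSTEM

### A. Equations and boundary conditions

We use the units of Ref. [1] but place the plates at $z=\pm\frac12$. The temperature is $T=-z+\theta$, the concentration deviation is $C$, and the velocity is $(u,w)=(\Phi_z,-\Phi_x)$. In a frame moving with velocity $v$ the streamfunction is $\Psi=\Phi-vz$. With $\{a,b\}=a_zb_x-a_xb_z$ the Oberbeck-Boussinesq equations are

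$$
\begin{aligned}
\partial_t\nabla^2\Phi+\{\Psi,\nabla^2\Phi\}&=\sigma\nabla^4\Phi-\sigma R\,\partial_x(\theta+C),\\
\partial_t\theta+\{\Psi,\theta\}&=\nabla^2\theta-\Phi_x ,
\end{aligned}\tag{2.1}
$$

and $\partial_tC+\{\Psi,C\}=L\nabla^2(C-\psi T)$. Here $R$ is the Rayleigh number and $\sigma$ the Prandtl number. At the plates $\nabla\Phi=0$, $\theta=0$, and $\partial_z(C-\psi T)=0$.

The combination $\eta=(1-L)C/\psi+LT$ removes the Soret term from the bulk [9]:

$$
\partial_t\eta+\{\Psi,\eta\}=L\nabla^2\eta,\qquad \eta_z=T_z\ \text{ at the plates}. \tag{2.2}
$$

A TW is a time-independent solution of period $\lambda=2\pi/k$ without mean pressure gradient. As in Ref. [1], the fields $\Phi,\theta,\eta$ are odd under the mirror glide $(x,z)\to(x+\lambda/2,-z)$. All periodic fields below have this parity, and hence zero mean.

Area integrals extend over one wavelength, and $\langle\cdot\rangle$ is the corresponding average. We write $\mathbf y=(\Phi,\theta)$, and $N$ is the Nusselt number. Finally, $\ell(\chi)$ denotes the integral of $\chi\,\partial_nT$ over both plates, with the outward normal.

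### B. Sideband perturbations

We perturb a TW by

$$
e^{st+iqx}\,\big[-X\,\partial_x(\mathbf y,\eta)+(\mathbf y_1,\xi)\big],\qquad s=L\Lambda,\quad q=L\kappa, \tag{2.3}
$$

where $\mathbf y_1=(\Phi_1,\theta_1)$ and $\xi$ are periodic. The splitting is made unique by a phase condition, namely the vanishing on $\mathbf y_1$ of a fixed linear functional that does not vanish on $\partial_x\mathbf y$. The displacement $X$ changes the local phase velocity and the logarithm of the local wave number by

$$
v_1=sX,\qquad k_1=-iqX. \tag{2.4}
$$

For $q\ne0$, impermeability requires $\Phi_1=0$ at both plates. The net lateral flux is thus fixed.

Insert (2.3) into (2.1) and use the $x$-derivative of the TW equations. The result is the linearization of the steady equations (2.1), written in the coordinate $kx$, with respect to $\mathbf y$, $v$, $\ln k$, and $C$. There are additional terms that carry a factor $s$ or $q$. They are $O(L)$ for bounded $\Lambda,\kappa,v_1,k_1$.

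The same steps applied to (2.2) give, with $\varphi=\Phi_1-v_1z$,

$$
\begin{aligned}
(\Lambda+i\kappa\Psi_z)\xi+\frac{\{\Psi,\xi\}+\{\varphi,\eta\}}{L}
={}&\nabla^2\xi+k_1(\eta_{xx}-\eta_{zz})+i\kappa\Phi_1\eta_z\\
&+2iq\xi_x-q^2\xi+iqk_1\eta_x ,
\end{aligned}\tag{2.5}
$$

with $\xi_z=\theta_{1,z}$ at the plates. We first treat $v_1$ and $k_1$ as independent quantities and impose (2.4) at the end.

### C. The pure fluid near onset

We use the following standard facts [10]. They hold for $k$ in a fixed small neighborhood of the critical wave number $k_c$ and for $r=R/R_c$ close to the neutral curve $r_0(k)$.

The linearization about heat conduction is self-adjoint for the product $\langle\mathbf u\cdot\mathbf u'\rangle/\sigma R+\langle\theta\theta'\rangle$. Its top eigenvalue $\mu$ has the eigenfunctions $\mathbf e$ and $\partial_x\mathbf e$, and all other modes are damped at rates of order one. The streamfunction of $\mathbf e$ is

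$$
\Phi_c=k^{-1}f(z)\sin kx,\qquad f(0)=1 .
$$

The profile $f$ is even, with $f'<0$ on $(0,\frac12)$, $f''(0)<0$, and $f''(\frac12)>0$. We write $w_c=-\partial_x\Phi_c$, and $n$ is the squared norm of $\mathbf e$. Steady rolls have the amplitude $A_0=\sqrt{\mu/g}$, where $g>0$ is the Landau coefficient.

A dot denotes $k\,\partial_k$ at fixed $R$. We define

$$
\psi_0=-k^2nA_0^2,\qquad \nu=\frac{\dot\psi_0}{\psi_0},\qquad I_0=2\int_{-1/2}^{1/2} f\,dz,\qquad m=\frac{\dot I_0}{I_0}-\frac{\dot n}{2n}, \tag{2.6}
$$

$$
\tau(x)=k^{-1}f''(\tfrac12)\,|\sin kx|,\qquad K=\int_0^{\lambda/2}\!\sqrt{2\tau}\,dx,\qquad b=\frac{4K}{3I_0}. \tag{2.7}
$$

The tabulated critical mode has $f''(\frac12)\approx33$ and $I_0\approx1.07$, which gives $b\approx4.4$.

## III. SMALL LEWIS NUMBERS

### A. Structure of the concentration field

We call $\Psi\in C^3$ *admissible* if $v>0$ and it has the following streamline pattern.

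- Its only critical points in a period are two extrema and two saddles $S_\pm$, all nondegenerate.
- The separatrix of each saddle consists of one loop around a roll and one loop around the period.
- The values of $\Psi$ at the bottom plate, at $S_+$, and at the maximum are positive and distinct.

The separatrices bound five regions. These are the two *rolls*, a meandering *channel* of open streamlines with $|\Psi|<h_s=\Psi(S_+)$, and a *strip* of open streamlines at each plate. This pattern persists under small $C^3$ changes that respect the boundary conditions and the symmetry.

A *first integral* is an $H^1$ function that is constant along streamlines. In each region it is a function of $h=\Psi$, and it is continuous across the separatrices. With $dt=dl/|\nabla\Psi|$ the area element is $dh\,dt$. Let $I(h)=\oint|\nabla\Psi|\,dl$ be the circulation. We define the odd first integral $F$ by

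$$
F'=\lambda N/I\ \text{ on open streamlines},\qquad F'=0\ \text{ in the rolls}. \tag{3.1}
$$

It satisfies $\int\nabla F\cdot\nabla\chi=\ell(\chi)$ for every first integral $\chi$. This is the familiar result of averaging along streamlines [11]. We need it in a norm stronger than $H^1$, and we fix $p=7/3$.

**Lemma 1.** *Let $\Psi$ stay in a small $C^3$ neighborhood of an admissible flow, and let $\theta$ be bounded in $W^{2,p}$. Then the steady solution of (2.2) satisfies $\|\nabla(\eta-F)\|_p\to0$ uniformly as $L\to0$.*

*Proof.* Multiplying (2.2) by $\eta$ bounds $\|\nabla\eta\|_2$. Next multiply by $\{\Psi,\eta\}$ and integrate by parts, as in Ref. [12]. The bulk term is $O(L)\|\nabla\eta\|_2^2$. The plate term is a multiple of $Lv\int T_z\eta_x\,dx=O(L)$. Hence

$$
\|\{\Psi,\eta\}\|_2=O(L^{1/2}),\qquad \|\eta\|_{H^2}=O(L^{-1/2}),\qquad \|\nabla\eta\|_4=O(L^{-1/4}).
$$

Let $\eta^0$ be harmonic with the same normal derivative as $\eta$. Put $e=\eta-F$ and $\mathbf B=\nabla(\eta^0-F)$. Since $\{\Psi,e\}=\{\Psi,\eta\}$, multiplying (2.2) by $e$ gives $\|\nabla e\|_2^2=\int\mathbf B\cdot\nabla e$. The field $\mathbf B$ is bounded, and by (3.1) its flux through every streamline vanishes.

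Let $\varrho(\Psi)$ be a cutoff that vanishes within $\delta$ of the critical values and plate values of $\Psi$, and equals one beyond $2\delta$. The set where $\varrho\ne1$ has area $O(\delta|\ln\delta|)$. The function $\nabla\cdot(\varrho\mathbf B)$ is $O(1/\delta)$ and has zero time average on every streamline. On its support the orbital periods are $O(|\ln\delta|)$. The Poincaré inequality along streamlines therefore gives

$$
\|\nabla e\|_2^2\le O\big((\delta|\ln\delta|)^{1/2}\big)\|\nabla e\|_2+O\big(\delta^{-1}|\ln\delta|\,L^{1/2}\big).
$$

With $\delta=L^{1/4}$ we get $\|\nabla e\|_2=O(L^{1/8}|\ln L|^{1/2})$. Interpolation with $\|\nabla e\|_4=O(L^{-1/4})$ proves the claim for every exponent below $12/5$. ∎

### B. Response of the concentration field

The limit of (2.5) is the following problem. In each region

$$
\xi=F'\varphi+\zeta(\Psi), \tag{3.2}
$$

where $\zeta$ and a flux $j$ obey

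$$
\begin{aligned}
j&=I\zeta'+F'\oint\big[\nabla\varphi\cdot\nabla\Psi-\varphi\nabla^2\Psi+k_1(\Psi_x^2-\Psi_z^2)\big]dt,\\
j'&=\oint\big[\Lambda\xi+i\kappa\Psi_z(\xi-F'\Phi_1)\big]dt .
\end{aligned}\tag{3.3}
$$

At the separatrix through $S_\pm$, the quantity $\zeta+F'\varphi(S_\pm)$ is continuous and $j$ is conserved. At the roll centers $j=0$. At the plates $j=\lambda(N_1-k_1N)$, where $N_1$ is the change of $N$ caused by $\theta_1$.

**Lemma 2.** *Assume the hypotheses of Lemma 1. Let $\Lambda,\kappa$ be complex and small, and let $\Phi_1$ be constant on each plate. For small $L$, problem (2.5) has a unique solution, and so has the limit problem (3.2), (3.3). Uniformly in $L$,*

$$
\|\xi\|_p\le \mathrm{const}\,\big(\|\Phi_1\|_{C^2}+\|\theta_1\|_{C^1}+|v_1|+|k_1|\big).
$$

*Suppose that $L\to0$, that $\Psi$ converges in $C^3$ and $\theta$ in $C^1$, and that $\Lambda$, $\kappa$, and the data on the right converge. Then $\xi$ converges in $L^p$ to the solution of the limit problem. The same continuity holds within the limit problem.*

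*Proof.* The difficulty is the term $\{\varphi,\eta\}/L$. We remove it by displacing the streamlines, using the standard construction behind the stability of Morse functions [13].

Choose an odd polynomial $\Pi$ of degree five such that $\varphi-\Pi(\Psi)$ vanishes at the plates and at the critical points. Then

$$
\varphi=\Pi(\Psi)+\mathbf Y\cdot\nabla\Psi ,\qquad \|\mathbf Y\|_{C^1}\le\mathrm{const}\,\|\varphi\|_{C^2},
$$

for a vector field $\mathbf Y$ that vanishes at the plates. Away from the critical points take $\mathbf Y=(\varphi-\Pi)\nabla\Psi/|\nabla\Psi|^2$. Near a critical point use $\mathbf P=\nabla\Psi$ as coordinate and take $\mathbf Y=\int_0^1[\nabla_{\mathbf P}(\varphi-\Pi)](t\mathbf P)\,dt$. Join the pieces by a partition of unity and symmetrize under the glide.

Write $\xi=\mathbf Y\cdot\nabla\eta+\tilde\xi$. The identity $\{\mathbf Y\cdot\nabla a,b\}+\{a,\mathbf Y\cdot\nabla b\}=\nabla\cdot(\mathbf Y\{a,b\})$ and the steady equation (2.2) give

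$$
\{\Psi,\xi\}+\{\varphi,\eta\}=\{\Psi,\tilde\xi\}+L\big[\nabla\cdot(\mathbf Y\nabla^2\eta)+\Pi'\nabla^2\eta\big].
$$

The source is now of order $L$. Its second derivatives cancel against those in $\nabla^2\xi$, because for every test function $\chi$

$$
\int\big[\nabla(\mathbf Y\cdot\nabla\eta)-\mathbf Y\nabla^2\eta\big]\cdot\nabla\chi=\int\nabla\chi\cdot\mathsf M\nabla\eta,\qquad \mathsf M=\nabla\mathbf Y+\nabla\mathbf Y^{T}-(\nabla\cdot\mathbf Y)\,\mathsf 1 . \tag{3.4}
$$

Indeed, the two integrands differ by $\nabla\chi$ times the divergence of an antisymmetric tensor that vanishes at the plates.

Let $\ell_1$ be $\ell$ with $\theta_1$ in place of $T$. The weak form of (2.5) becomes

$$
\begin{aligned}
\frac1L&\int\chi\{\Psi,\tilde\xi\}+\int\big[\nabla\tilde\xi\cdot\nabla\chi+(\Lambda+i\kappa\Psi_z)\tilde\xi\chi\big]\\
={}&\ell_1(\chi)-k_1\ell(\chi)-\int\big[\nabla\chi\cdot\mathsf M\nabla\eta+k_1(\chi_x\eta_x-\chi_z\eta_z)\big]\\
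&+\int\nabla(\Pi'\chi)\cdot\nabla\eta-\ell(\Pi'\chi)+\int\chi\big[i\kappa\Phi_1\eta_z-(\Lambda+i\kappa\Psi_z)\mathbf Y\cdot\nabla\eta\big],
\end{aligned}\tag{3.5}
$$

up to a term $O(L)(\|\xi\|_2+|k_1|)\|\chi\|_{H^1}$.

Take for $\chi$ the complex conjugate of $\tilde\xi$. The first term is then imaginary, and the second is coercive by the Poincaré inequality. The right side is bounded uniformly in $L$. This proves unique solvability and bounds $\tilde\xi$ in $H^1$. Lemma 1 bounds $\mathbf Y\cdot\nabla\eta$ in $L^p$, so the estimate follows.

Multiplying (3.5) by $L$ shows that every weak limit of $\tilde\xi$ is a first integral. Now take $\chi$ to be a first integral, which removes the first term. It suffices to use functions of $\Psi$ that are constant near the separatrices. They are dense among first integrals and remain defined when $\Psi$ is varied slightly.

The limit of $\tilde\xi$ thus solves (3.5) on the space of first integrals, with $\eta=F$. That problem is coercive, so the limit is unique. The convergence of $\xi$ in $L^p$ follows from Lemma 1 and compact embedding. The same argument applies within the limit problem.

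It remains to identify the limit with (3.2), (3.3). The two terms containing $\Pi'\chi$ cancel by (3.1). Since $\mathbf Y\cdot\nabla F=F'(\varphi-\Pi)$, equation (3.2) holds with $\zeta=\tilde\xi-F'\Pi$. Applying (3.4) with $\Psi$ in place of $\eta$, and using $I'=\oint\nabla^2\Psi\,dt$, gives

$$
\oint\nabla\Psi\cdot\mathsf M\nabla\Psi\,dt=\oint(\nabla\varphi\cdot\nabla\Psi-\varphi\nabla^2\Psi)\,dt-(\Pi'I-\Pi I').
$$

Because $F'I$ is constant in each region, $I(F'\Pi)'=F'(\Pi'I-\Pi I')$. The coefficient of $\chi'$ in (3.5) is therefore $j$, and the coefficient of $\chi$ is the right side of the second equation (3.3). Integration by parts in $h$ gives (3.3) and the conditions on $j$. Continuity of $\tilde\xi$ gives the condition on $\zeta$. ∎

### C. Phase diffusion

A *limit state* is a steady solution of (2.1) with admissible $\Psi$ and $C=\psi F$. Its *linear problem* consists of the linearized steady equations (2.1), the phase condition, and (3.2), (3.3).

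The state is *regular* if this problem has only the zero solution for $\Lambda=\kappa=k_1=0$, both at zero mean pressure gradient and at fixed flux. For a regular state and small $\Lambda,\kappa$, the fixed-flux problem has a unique solution

$$
v_1=W(\Lambda,\kappa)\,k_1 ,
$$

and $W$ is analytic.

**Theorem 1.** *Every regular limit state is the limit, as $L\to0$, of TW's of the full equations with the same $R,\psi,\sigma,k$. There is a $\kappa_0>0$, independent of $L$, such that these TW's have a sideband eigenvalue*

$$
s=L\Lambda_L(q/L)=-ic_gq-Dq^2+\dots,\qquad |q|\le\kappa_0L .
$$

*The functions $\Lambda_L$ are analytic and converge uniformly to the small solution of $\Lambda=-i\kappa W(\Lambda,\kappa)$. In particular,*

$$
c_g\to W,\qquad LD\to W\,\partial_\Lambda W+i\,\partial_\kappa W, \tag{3.6}
$$

*with the right sides taken at $\Lambda=\kappa=0$.*

*Proof.* Eliminate $\xi$ by Lemma 2 and invert the operators $\nabla^4$ and $\nabla^2$ in the linearized equations (2.1). Together with the phase condition this gives an equation "identity minus $\mathcal K_L$" for $(\Phi_1,\theta_1,v_1)\in C^2\times C^1\times\mathbb C$.

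By Lemma 2 and elliptic regularity, $\mathcal K_L$ is bounded uniformly in $L$ as a map into $W^{3,p}\times W^{2,p}\times\mathbb C$. This space is compactly embedded in the former, since $p>2$. Moreover $\mathcal K_LZ_L\to\mathcal K_0Z$ whenever $Z_L\to Z$ and the underlying flows converge.

Suppose the inverses were not uniformly bounded as $L$, $\Lambda$, $\kappa$, and the distance from the limit state become small. A normalized sequence would then converge to a nonzero solution of the homogeneous linear problem. This contradicts regularity. So the inverses are uniformly bounded, and the solutions converge as $L\to0$.

To construct the TW, let $C_L[\mathbf y,v]$ be the concentration given by the steady equation (2.2), and let $(\mathbf y_0,v_0)$ be the limit state. For $0\le t\le1$ consider the steady equations (2.1) with

$$
C=C_L[\mathbf y,v]+(1-t)\big(\psi F_0-C_L[\mathbf y_0,v_0]\big),
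$$

where $F_0$ belongs to the limit state. At $t=0$ the limit state is a solution. By Lemma 1 the bracket tends to zero in $W^{1,p}$. The implicit function theorem therefore continues the solution with a $t$-derivative that is $o(1)$ in $C^2\times C^1\times\mathbb R$.

Along the way $\Phi$ stays bounded in $W^{4,p}$ and $\theta$ in $W^{2,p}$, by Lemma 1 and elliptic regularity. Hence $\Psi$ also stays close to the limit state in $C^3$. The continuation reaches $t=1$, where it is a TW.

For this TW the fixed-flux problem gives $v_1=W_L(\Lambda,\kappa)k_1$. The functions $W_L$ are analytic and converge uniformly to $W$ near the origin. Condition (2.4) reads $\Lambda=-i\kappa W_L(\Lambda,\kappa)$, which has a unique small solution for small $\kappa$. The perturbation (2.3) is nonzero because $X\ne0$. Expansion in $\kappa$ and Cauchy's estimates give (3.6). ∎

At $\Lambda=\kappa=0$ the sideband problem is the $k$-derivative of the TW equations at fixed flux. Thus $c_g=k\,\partial v/\partial k$, and $v+c_g$ is the group velocity $\partial\omega/\partial k$.

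## IV. SLOW WAVES AT WEAK NEGATIVE SORET COUPLING

### A. Stability behavior

Consider the positive roll of $\Phi_c$. Let $\mathcal A(h)$ be the area enclosed by the streamline $\Phi_c=h$, and let $I_c(h)$ be its circulation. In units of $1/L$, the mean time needed to diffuse out of the roll from this streamline is $t_e(h)=\int_0^h(\mathcal A/I_c)\,dh'$. We define

$$
t_1=\big\langle|\Phi_c|\,t_e(|\Phi_c|)\big\rangle\big/\langle|\Phi_c|\rangle>0 . \tag{4.1}
$$

**Theorem 2.** *Fix $\sigma>0$. For every sufficiently small $V>0$ there is an $A_1(V)>0$ with the following property. For $0<A<A_1$ and every $k$ in a fixed neighborhood of $k_c$, there are parameters*

$$
r=r_0(k)+O(A^2),\qquad \psi=\psi_0\big[1+b\sqrt V+o(\sqrt V)\big]<0 \tag{4.2}
$$

*at which the full equations have a TW for all sufficiently small $L$. As $L\to0$, its flow amplitude tends to $A$ and its phase velocity to $v=AV$. With $\gamma=\lim c_g/v$,*

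$$
\gamma=-\frac{2\nu}{b\sqrt V}\,\big(1+o(1)\big)+O(1), \tag{4.3}
$$

$$
\lim_{L\to0}LD=\frac{2t_1v^2}{b\sqrt V}\,\Big[\gamma\,(m-\gamma)+o(1)\,(1+\gamma^2)\Big]. \tag{4.4}
$$

*The error terms refer to $V\to0$ and are uniform in $A<A_1(V)$ and in $k$.*

These waves have the amplitude of pure-fluid rolls to leading order, and by (4.2) they slow down as $r$ increases. They are thus the slow waves of the upper branch of Ref. [1]. Their Péclet number $A/L$ tends to infinity.

**Corollary.** *There is a constant $C_0$ such that $D<0$ for small $L$ whenever $|\nu|\ge C_0\sqrt V$. The TW is then linearly unstable in every periodic channel that holds more than $\mathrm{const}/L$ wavelengths, and growth rates of order $L$ occur. At given $r$, the remaining wave numbers lie in an interval of width $O\big((r-1)\sqrt V\big)$, at a distance $O(r-1)$ from $k_c$.*

*Proof.* For large $C_0$, equation (4.3) makes $|\gamma|$ so large that (4.4) is negative. The uniform convergence in Theorem 1 then gives $\mathrm{Re}\,s\ge\frac12|D|q^2$ for $|q|\le\kappa_1L$, with $\kappa_1>0$ independent of $L$.

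For the last statement, note that $\nu=\dot\mu/\mu+O(1)$. Near onset $\mu\propto r-1-\xi_0^2(k-k_c)^2+\dots$, with coherence length $\xi_0>0$. So $|\nu|\le1$ requires $k-k_c=O(r-1)$. In that range $\partial_k\nu\simeq-2k_c\xi_0^2/(r-1)$. ∎

The rest of this section proves Theorem 2.

### B. Amplitude and phase balance

Write $\mathbf y=a\mathbf e+\mathbf y_s$, with $\mathbf y_s$ orthogonal to $\mathbf e$ and $\partial_x\mathbf e$. Let $a$ and $v$ be $O(A)$, let $\psi=O(A^2)$, and let $C=\psi\eta$ with $\eta$ bounded in $L^p$. The damped modes can be eliminated by the implicit function theorem. This gives $\mathbf y_s=a^2\mathbf y_2+\psi\,\mathsf S\eta+O(A^3)$, where $\mathbf y_2$ is the second-order field of the pure fluid and $\mathsf S$ is linear.

Projecting (2.1) onto $\mathbf e$ and $\partial_x\mathbf e$ gives

$$
\mu a-ga^3+(\psi/n)\langle\eta w_c\rangle+\psi a\,\mathsf L(\eta)=O(A^4), \tag{4.5}
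$$

$$
va+(\psi/n)\langle\eta\Phi_c\rangle=O(A^3). \tag{4.6}
$$

Here $\mathsf L$ is a bounded linear functional on $L^2$. The remainders obey the same bounds after differentiation with respect to $a/A$, $v/A$, $k$, and $\eta$. The choice between fixed flux and zero mean pressure gradient affects only these remainders.

For $\eta=F$ one has $\langle\eta w\rangle=0$, since $\oint w\,dt=0$ on each streamline. By (3.2), the linearization of this identity holds as well. In both the steady and the linear problem we may therefore replace $\langle\eta w_c\rangle$ by $-\langle\eta w_s\rangle/a$, where $w_s=O(A^2)$ belongs to $\mathbf y_s$. Then (4.5) becomes

$$
\mu-ga^2=A^2\mathcal R(a/A,k,\eta)+O(A^3). \tag{4.7}
$$

The function $\mathcal R$ is a continuous polynomial in $\eta\in L^2$ without constant term.

As $A\to0$ at fixed $V$, the temperature tends to $-z$, and the streamfunction divided by $A$ tends to

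$$
\Psi=\Phi_c-Vz . \tag{4.8}
$$

Equations (3.1)–(3.3) are invariant when velocities are divided by $A$ and $\kappa$ is multiplied by $A$. By the continuity in Lemma 2, it suffices to analyze the flow (4.8) with $N=1$ and $N_1=0$, and then to choose $A_1(V)$ small enough.

### C. Structure of the fields

Let $d$ be the distance from the nearest plate. The critical points of (4.8) satisfy $\cos kx=0$ and $f'=\pm kV$. For small $V$ the flow is therefore admissible. The saddles lie at $d=O(V)$, and $h_s=V/2-O(V^2)$.

Near a plate $|\Phi_c|\simeq\tau d^2/2$. This gives the following sizes.

- In the strips $d=O(V)$, the range of $h$ is $O(V^2)$, and $I$ is of exact order $V$.
- In the channel and the strips $|\Phi_c|\le V$. Their total area is $O(\sqrt V)$, and the integral of $|\nabla\Psi|$ over them is $O(V)$.

For a streamline in the channel, Green's theorem gives $I(h)=\lambda V-\int_{\Psi>h}\nabla^2\Psi$. The region $\Psi>h$ consists essentially of the cell $0<x<\lambda/2$, over which $-\nabla^2\Phi_c$ integrates to $I_0$. From this cell the layer $\tau d^2/2<V/2+h$ is removed at the top. The layer $\tau d^2/2<V/2-h$ is added at the bottom of the other cell. In these two layers $\nabla^2\Psi\simeq\tau$ and $-\tau$, respectively. Hence

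$$
I(h)=I_0+K\Big(\sqrt{V/2+h}+\sqrt{V/2-h}\Big)+o(\sqrt V). \tag{4.9}
$$

Integrating (3.1) across the channel gives the plateau values $F=\pm c$ in the rolls:

$$
2c=\frac{\lambda V}{I_0}\big[1-b\sqrt V+o(\sqrt V)\big]. \tag{4.10}
$$

The open streamlines contribute only $O(V^{5/2})$ to $\langle F\Phi_c\rangle$. Since $\langle|\Phi_c|\rangle=2I_0/\lambda k^2$,

$$
\langle F\Phi_c\rangle=c\,\langle|\Phi_c|\rangle\big[1+O(V^{3/2})\big]=\frac V{k^2}\big[1-b\sqrt V+o(\sqrt V)\big]. \tag{4.11}
$$

A limit state now follows from Schauder's theorem. Fix $a=A$, $v=AV$, and $k$. Let $\eta$ range over a bounded convex subset of $W^{1,p}$ that is $L^p$-close to the function $F$ of (4.8).

Equations (4.6) and (4.7) determine $\psi$ and $R$, because $\langle\eta\Phi_c\rangle\neq0$ and $\partial_R\mu>0$. The resulting flow differs from (4.8) by $O(A)$ in $W^{4,p}\subset C^3$. The map that assigns to $\eta$ the function $F$ of this flow is continuous and compact in $L^p$, and for small $A$ it preserves the set. It therefore has a fixed point.

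At the fixed point $A^2=A_0^2[1+O(V)]$ by (4.7). Equations (4.6) and (4.11) then give (4.2).

### D. Response to modulations

Let $\alpha_1$ be the relative change of the amplitude, and put $V_1=v_1/A$ and $\iota=\dot I_0/I_0$. In the scaled problem

$$
\varphi=\Phi_1-V_1z,\qquad \Phi_1=\big[\alpha_1+k_1(\dot f/f-1)\big]\Phi_c .
$$

We measure these data by $\mathsf s=|V_1|+V|\alpha_1|+V|k_1|$. We let $(\Lambda,\kappa v)$ range over a fixed small complex neighborhood of the origin. The coefficient of $i\Psi_z$ in the scaled equations (3.3) is then $O(1/V)$.

*A bound on the response.* Let $Z=\mathsf s+\sup|\xi|$. In a roll, $F'=0$ and $\oint\Psi_z\,dt=0$. So $(I\zeta')'=\Lambda\zeta\oint dt$ there, with boundary value $\pm c_1$. The solution and the flux it draws are $O(|c_1|)$.

By the sizes listed in Sec. IV C, the integral of $|j'|$ over the open streamlines is $O(Z)$. Since $j=-\lambda k_1$ at the plates,

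$$
j=-\lambda k_1+O(Z)\quad\text{on all open streamlines}. \tag{4.12}
$$

In the channel, $F'=O(1)$ and $\varphi=O(\mathsf s)$. Integrating the first equation (3.3) shows that $\zeta$ varies there by $O(\mathsf s+VZ)$.

In a strip we replace $\varphi$ by $\varphi-\varphi(S_\pm)$ and $\zeta$ by $\zeta+F'\varphi(S_\pm)$, which changes neither $\xi$ nor $j$. The new $\varphi$ is $O(V\mathsf s)$, its gradient is $O(\mathsf s)$, and $F'=O(1/V)$. So the new $\zeta$ again varies by $O(\mathsf s+VZ)$.

Since $\zeta$ is odd, these estimates give $Z=O(\mathsf s+VZ)$, that is,

$$
\sup|\xi|=O(\mathsf s). \tag{4.13}
$$

This bound also proves unique solvability throughout the neighborhood.

*The value at the edge of a roll.* We have $\varphi(S_+)=V_1/2+O(V\mathsf s)$. The matching condition at the separatrices gives

$$
\begin{aligned}
2c_1={}&2F'(h_s)\,\varphi(S_+)+\int_{-h_s}^{h_s}\frac{j}{I}\,dh\\
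&-\int_{\rm channel}\frac{F'}{I}\big[\nabla\varphi\cdot\nabla\Psi-\varphi\nabla^2\Psi+k_1(\Psi_x^2-\Psi_z^2)\big].
\end{aligned}\tag{4.14}
$$

By (4.9), the first term is $(\lambda V_1/I_0)\big[1-K\sqrt V/I_0+o(\sqrt V)\big]+O(V\mathsf s)$. By (4.12), the second is $-(\lambda Vk_1/I_0)\big[1+O(\sqrt V)\big]+O(V\mathsf s)$.

In the third term $F'/I=(\lambda/I_0^2)[1+O(\sqrt V)]$. The part $-V_1z$ of $\varphi$ contributes to the integral of the bracket the amount

$$
V_1\int_{\rm channel}(z\nabla^2\Psi-\Psi_z)=V_1\big[K\sqrt V+o(\sqrt V)\big].
$$

Half of this comes from each of the two layers at the plates, which have thickness $\sqrt{2V/\tau}$.

For the remaining part of the bracket we use $\Psi_z=O(\sqrt V)$ in the channel, and $|\Psi_x|\,dt=|dz|$. Up to $O(V^{3/2})(|\alpha_1|+|k_1|)$, only the products of $x$-derivatives on the two vertical legs contribute. They give

$$
2V\int\big[\alpha_1f+k_1(\dot f-f)+k_1f\big]dz=VI_0(\alpha_1+\iota k_1).
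$$

We insert these results in (4.14), use $2K/I_0=3b/2$, and divide by (4.10):

$$
\frac{c_1}{c}=\frac{V_1}{V}\Big[1-\frac b2\sqrt V+o(\sqrt V)\Big]-\alpha_1-(1+\iota)k_1+O(\sqrt V)\big(|\alpha_1|+|k_1|\big). \tag{4.15}
$$

*The delay inside the rolls.* By (4.13), the open streamlines contribute $O(V^{3/2}\mathsf s)$ to $\langle\xi\Phi_c\rangle$. The rolls contribute $c_1\langle|\Phi_c|\rangle H(\Lambda)$, where $H$ is analytic and bounded uniformly in $V$.

To first order in $\Lambda$, the solution in the positive roll is $c_1\big[1-\Lambda\int_{h_s}^h(\mathcal A/I)\,dh'\big]$, with the enclosed area and circulation of (4.8). Hence

$$
H(0)=1+O(V^{3/2}),\qquad H'(0)=-t_1+o(1). \tag{4.16}
$$

### E. Evaluation of the phase diffusion constant

Let $\beta=\dot A_0/A_0$. Linearizing (4.7) and using (4.13) gives

$$
\alpha_1=\beta k_1\big[1+O(V)\big]+O(\mathsf s). \tag{4.17}
$$

Linearizing the logarithm of (4.6) and using (4.11) gives

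$$
\frac{V_1}V=H(\Lambda)\frac{c_1}{c}-\alpha_1+\Big(\iota-1-\frac{\dot n}{n}\Big)k_1+O(\sqrt V\,\mathsf s). \tag{4.18}
$$

By (2.6), $\nu=2+\dot n/n+2\beta$ and $m=\iota-\dot n/2n$. Eliminating $\alpha_1$ and $c_1$ from (4.15), (4.17), and (4.18), we obtain

$$
W=v\,\frac{\mathcal P}{1-\mathcal G}, \tag{4.19}
$$

where

$$
\begin{aligned}
\mathcal G&=H(\Lambda)\Big[1-\frac b2\sqrt V\Big]+o(\sqrt V),\\
\mathcal P&=\Big(m-\frac\nu2\Big)-\Big(m+\frac\nu2\Big)H(\Lambda)+O(\sqrt V)\,(1+|\nu|).
\end{aligned}\tag{4.20}
$$

The linear problem is affine in $\beta$. These estimates, and the passage $A\to0$, are therefore uniform even when $|\nu|$ is large.

At the origin,

$$
1-\mathcal G=\tfrac12b\sqrt V\,\big[1+o(1)\big]>0 .
$$

So $k_1=0$ implies $V_1=0$, and then all other perturbations vanish. The limit state is thus regular for small $A$, and Theorem 1 applies. Equation (4.19) at the origin gives (4.3). In particular $\nu=O(\sqrt V)(1+|\gamma|)$.

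The remainders in (4.20) are analytic in $(\Lambda,\kappa v)$ on a fixed neighborhood. By Cauchy's estimates their derivatives obey the same bounds. With (4.16) we find at the origin

$$
\partial_\Lambda W=\frac{v}{1-\mathcal G}\big[t_1(m-\gamma)+o(1)(1+|\gamma|)\big],\qquad
\partial_\kappa W=\frac{v^2}{1-\mathcal G}\;o(1)\,(1+|\gamma|).
$$

Inserting these expressions and $W=\gamma v$ into (3.6) gives (4.4). This completes the proof of Theorem 2. ∎

## V. CONCLUSION

We have determined how the strongly nonlinear TW's of Ref. [1] respond to long-wave modulations when the Lewis number is small. No mode truncation was made, and the realistic boundary conditions were kept.

*Phase diffusion* — For every regular limit state, at any Soret coupling, $LD$ converges to the expression (3.6). When that limit is nonzero, the concentration field outweighs ordinary phase diffusion by a factor of order $1/L$.

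*Mechanism* — The phase velocity is set by the concentration contrast between the rolls. This contrast follows a change of wave number only after a diffusion time $t_1/L$. Equation (4.20) shows that, near the stable band, modulations travel in the comoving frame at the speed $mv$ while the contrast is frozen. They travel at $c_g$ once it has adjusted. The delay damps them if $c_g$ lies between $0$ and $mv$, and it amplifies them otherwise.

*Eckhaus boundaries* — To leading order, the two boundaries for slow waves are

$$
\frac{\partial\omega}{\partial k}=\frac\omega k\qquad\text{and}\qquad \frac{\partial\omega}{\partial k}=(1+m)\,\frac\omega k .
$$

By (4.19) and (4.20), all values of $\gamma$ are reached by varying $k-k_c$ on the scale $r-1$. A band with $D>0$ therefore exists whenever $m\neq0$.

For large $\sigma$, a one-mode temperature profile with a fixed shape of $f$ gives $m\approx2k^2/(k^2+\pi^2)\approx1$. This value is an estimate, and the theorems do not depend on it. It suggests that long-wave stability requires a group velocity between one and two times the phase velocity. Such a criterion can be tested with measured dispersion curves.

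*Width of the band* — Slow TW's are unstable in long channels outside an interval of width $O\big((r-1)\sqrt{v/A}\big)$. As $r\to1$ or $v/A\to0$, this is a vanishing fraction of the Eckhaus band of the pure fluid.

*Range of validity* — The results are two-dimensional and asymptotic. The limit $L\to0$ is taken first, and we give no numerical value for how small $L$ must be. The closed form (4.4) is proved for slow waves at weak coupling. At stronger coupling, Theorem 1 assumes a regular limit state and leaves (3.6) to be evaluated. Inside the band we have shown that long phase modulations are damped, but we have not excluded instabilities of other kinds.

## REFERENCES

[1] W. Barten, M. Lücke, M. Kamps, and R. Schmitz, Phys. Rev. E **51**, 5636 (1995); arXiv:patt-sol/9504002.

[2] G. W. Baxter, K. D. Eaton, and C. M. Surko, Phys. Rev. A **46**, R1735 (1992); P. Kolodner, Phys. Rev. A **46**, 6431 (1992).

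[3] I. Mercader, A. Alonso, and O. Batiste, Eur. Phys. J. E **15**, 311 (2004).

[4] D. Bensimon, A. Pumir, and B. I. Shraiman, J. Phys. France **50**, 3089 (1989).

[5] St. Hollinger and M. Lücke, Phys. Rev. E **57**, 4238 (1998); St. Hollinger, M. Lücke, and H. W. Müller, Phys. Rev. E **57**, 4250 (1998).

[6] H. Riecke, Phys. Rev. Lett. **68**, 301 (1992); A. Roxin and H. Riecke, Physica D **156**, 19 (2001).

[7] S. Fauve, S. Douady, and O. Thual, J. Phys. II France **1**, 311 (1991).

[8] G. B. Whitham, *Linear and Nonlinear Waves* (Wiley, New York, 1974), Chap. 10.

[9] E. Knobloch, Phys. Fluids **23**, 1918 (1980).

[10] S. Chandrasekhar, *Hydrodynamic and Hydromagnetic Stability* (Clarendon, Oxford, 1961), Chap. II; M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[11] P. B. Rhines and W. R. Young, J. Fluid Mech. **133**, 133 (1983); M. I. Freidlin and A. D. Wentzell, Mem. Amer. Math. Soc. **109**, no. 523 (1994).

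[12] A. Novikov, G. Papanicolaou, and L. Ryzhik, Commun. Pure Appl. Math. **58**, 867 (2005).

[13] M. Golubitsky and V. Guillemin, *Stable Mappings and Their Singularities* (Springer, New York, 1973).
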